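\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Quadratic Klein--Gordon equations in exterior domains]
{On small solutions of quadratic Klein--Gordon equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L72, 35L20, 35B40}
\keywords{Klein--Gordon equation; Exterior domains; Global existence;
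Resolvent estimates; Local energy decay; Normal forms}

\begin{document}

\begin{abstract}
We prove global existence, decay and scattering for small, smooth, compactly
supported data for the Dirichlet problem
\[
  \partial_t^2u-\Delta u+u=F(u,\partial u,\partial^2u)
\]
outside a nontrapping obstacle in $\R^n$, $n\ge2$. The nonlinearity is an
arbitrary smooth function vanishing to second order, and no symmetry is
assumed. This extends to exterior domains the theorem of Klainerman and Shatah
in dimension three and its two dimensional analogue. Some trapping obstacles
are allowed, as are large electromagnetic potentials when the obstacle is
star-shaped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega=\R^n\setminus\cK$, $n\ge2$, be a connected exterior domain. The
obstacle $\cK$, possibly empty, is the closure of an open set with smooth
boundary and lies in the unit ball $B_1$. On $L^2(\Omega)$ we consider the
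Dirichlet realization of
\begin{equation}\label{eq:L}
  L=-(\nabla+iA)^2+V,\qquad
  A\in C_c^\infty(B_1;\R^n),\quad V\in C_c^\infty(B_1;\R),
\end{equation}
and, writing $\partial=(\partial_t,\nabla)$, the mixed problem
\begin{equation}\label{eq:KG}
  \partial_t^2u+Lu+u=F(x,u,\partial u,\partial^2u),\qquad
  u|_{\partial\Omega}=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)
\end{equation}
with a quadratic nonlinearity $F$.

When $\Omega=\R^n$ and $L=-\Delta$, small and localized data give global
solutions. For $n=3$ this was proved in 1985 by Klainerman \cite{Kl} and Shatah
\cite{Sh}, and for $n=2$ see \cite{SiT,OTT,DFX}. We ask whether the same is
true outside an obstacle. To our knowledge, for general quadratic $F$ and
nonradial data this question has remained open in both dimensions, even for
$L=-\Delta$ outside a ball. We give a positive answer under the following
assumptions. Here $\Omega_\rho=\Omega\cap B_\rho$, and
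$R(\lambda)=(L-\lambda^2)^{-1}$ for $\Im\lambda>0$; the same symbol denotes
the boundary values at real $\lambda\ne0$.

\medskip
\textbf{Assumption (L)}. The operator $L$ is nonnegative, $0$ is not a
resonance, and one of the following holds:
\begin{itemize}
\item[(a)] $\cK$ is empty or star-shaped with respect to the origin;
\item[(b)] there is $M\ge0$ such that, for every $\rho$,
$\|R(\lambda)\|_{L^2(\Omega_\rho)\to L^2(\Omega_\rho)}=O(|\lambda|^M)$
as $\lambda\to\pm\infty$.
\end{itemize}

\medskip
\textbf{Assumption (F)}. The function $F(x,U)$ is smooth, does not depend on
$x$ for $|x|\ge1$, and vanishes to second order at $U=0$. Either $A=0$ and
$u,F$ are real valued, or $u$ is complex valued and
$F=\sum h^{\alpha\beta}(x,u,\partial u)\partial_\alpha\partial_\beta u
+F_0(x,u,\partial u)$ with real $h^{\alpha\beta}$. In the second case
smoothness is meant in the real sense.
\medskip

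\begin{definition}[Resonance]\label{def:res}
The point $0$ is a \emph{resonance} for $L$ if the problem $Lv=0$,
$v|_{\partial\Omega}=0$ has a nonzero solution
$v\in H^1_{loc}(\overline\Omega)$ with $v=O(|x|^{2-n})$ at infinity.
\end{definition}

The linear part of the paper follows the scheme of D'Ancona \cite{DA}. The
resolvent is estimated with multipliers at large frequencies and with Fredholm
theory at small ones, and the resulting local decay is used to transfer
estimates from the free flow. For a nonlinear application we also need
derivatives in the frequency. Denote by $\|\cdot\|_\rho$ the operator norm
$L^2(\Omega_\rho)\to H^1(\Omega_\rho)$.

\begin{theorem}[Resolvent estimate]\label{the:1}
Let Assumption (L) hold and put $D(\lambda)=R(\lambda)-R(-\lambda)$,
$\lambda>0$. There is $M_1$ such that for every $\rho\ge3$ we have
$\|R(\pm\lambda)\|_\rho\lesssim\bra\lambda^{M_1}$ and
\begin{equation}\label{eq:Dhigh}
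  \|D^{(j)}(\lambda)\|_\rho\lesssim\lambda^{M_1},
  \qquad \lambda\ge\tfrac12,\quad j=0,1,2.
\end{equation}
Moreover $\|D(\lambda)\|_\rho\to0$ as $\lambda\to0$, and for
$0<\lambda\le\frac12$, $j=1,2$,
\begin{equation}\label{eq:Dlow}
  \|D^{(j)}(\lambda)\|_\rho\lesssim\lambda^{-j}b(\lambda),\qquad
  b(\lambda)=\begin{cases}|\log\lambda|^{-3}&n=2,\\ \lambda&n\ge3.\end{cases}
\end{equation}
\end{theorem}

For functions of $(t,x)$ we write
\[
  |u|_k=\sum_{|\alpha|\le k}|\partial^\alpha u|,\qquad
  \|u(t)\|_{k,p}=\big\||u|_k(t,\cdot)\big\|_{L^p},\qquad
  \cL=\partial_t^2+L+1,\qquad \Box=\partial_t^2-\Delta,
\]
where the $L^p$ norm is over $\Omega$ or $\R^n$ according to the context. The
global and local decay rates will be $\bra t^{-\sigma}$ and $\omega(t)$, where
\[
  \sigma=1,\quad \omega(t)=\frac1{(2+t)\log^2(2+t)}\quad(n=2),
  \qquad
  \sigma=\frac32,\quad \omega(t)=\frac1{(2+t)^{3/2}}\quad(n\ge3).
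\]

\begin{theorem}[Decay estimates]\label{the:2}
Under Assumption (L) there is an integer $d$ with the following property. Let
$k\ge0$, $\rho\ge3$, and let $G$ be smooth on $(-\infty,T]\times\overline\Omega$
and vanish for $t\le0$ and for $|x|\ge\rho$. If
$\|G(t)\|_{k+d,2}\le\omega(t)$ on $[0,T]$, then the solution of $\cL w=G$,
$w|_{\partial\Omega}=0$ which vanishes for $t\le0$ satisfies
\[
  \sup_{\Omega_\rho}|w|_k(t,\cdot)\lesssim\omega(t),\qquad
  \|w(t)\|_{k,\infty}\lesssim\bra t^{-\sigma},\qquad 0\le t\le T,
\]
with constants independent of $T$.
\end{theorem}

We call smooth data \emph{compatible} if all the functions
$\partial_t^ju(0,\cdot)$, $j\ge0$, computed formally from the equation, vanish
on $\partial\Omega$. Our main result is the following.

\begin{theorem}[Global existence]\label{the:3}
Let $n\ge2$ and let Assumptions (L) and (F) hold. There is an integer $m$ such
that for each $\rho_0\ge1$ there is $\varepsilon_0>0$ with the following
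property. If $u_0,u_1\in C^\infty(\overline\Omega)$ are compatible, vanish for
$|x|\ge\rho_0$, and
\[
  \varepsilon:=\|u_0\|_{H^{2m}}+\|u_1\|_{H^{2m-1}}\le\varepsilon_0,
\]
then \eqref{eq:KG} has a unique solution
$u\in C^\infty([0,\infty)\times\overline\Omega)$. For every $\rho$ it satisfies
\begin{equation}\label{eq:decay}
  \|u(t)\|_{2,\infty}\le C\varepsilon\bra t^{-\sigma},\qquad
  \sup_{\Omega_\rho}|u|_2(t,\cdot)\le C_\rho\,\varepsilon\,\omega(t).
\end{equation}
Moreover there is a finite energy solution of $(\Box+1)u_+=0$ on $\R^{1+n}$
such that $\|u(t)-u_+(t)\|_{1,2}\to0$ as $t\to\infty$.
\end{theorem}

For $n=2,3$ the first rate in \eqref{eq:decay} is that of the free linear
equation. We have not tried to reach the free rate when $n\ge4$.

\begin{remark}\label{rem:examples}
Suppose $V\ge0$, and also $\cK\ne\emptyset$ if $n=2$. Then $L\ge0$ and $0$ is
not a resonance. Indeed, a function $v$ as in Definition \ref{def:res} is
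harmonic outside $B_1$, so $\int_{|x|=r}\overline v\,\partial_rv\to0$ as
$r\to\infty$. Green's formula gives $(\nabla+iA)v=0$. Thus $|v|$ is constant,
and the constant is $0$.

Condition (b) holds for every nontrapping obstacle when $A=0$. If $V=0$ the
norm in (b) is $O(|\lambda|^{-1})$ by \cite{MSj,Va}, and a Neumann series then
handles any $V$. If $A=0$ and $V=0$, it also holds for unions of strictly
convex bodies satisfying Ikawa's conditions \cite{Ik}, for which the norm is
$O(|\lambda|^{-1}\log|\lambda|)$ \cite{Bu}. In particular, Theorem \ref{the:3}
applies to $L=-\Delta$ outside any nonempty nontrapping obstacle.
\end{remark}

\begin{remark}\label{rem:method}
Neither classical method applies directly to \eqref{eq:KG}. The Lorentz boosts
used in \cite{Kl} have coefficients of size $t$ at the boundary, and the normal
form of \cite{Sh} is a bilinear Fourier multiplier on $\R^n$.

We apply Shatah's transformation to a copy of $u$ cut off near the obstacle.
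The errors produced by the cutoff are localized and are handled by Theorem
\ref{the:2}. This suffices if $n\ge3$. If $n=2$, the energy estimate requires
the exact rate $t^{-1}$, and two more steps are needed to avoid logarithmic
losses. First, a smoothing estimate in the sense of Kato \cite{Ka} shows that
one boost of the solution grows in $L^2$ only slightly faster than $t^{1/2}$,
whereas the trivial bound is about $t$. Second, we add an auxiliary source
which cancels the zero frequency of the nonlinear radiation. The radiation then
becomes integrable in time near the obstacle.
\end{remark}

We end with a brief account of earlier work. On $\R^n$, dispersive and energy
estimates alone handle quadratic terms when $n\ge5$ \cite{KP}. For nonlinear
wave equations outside obstacles, global existence was proved in high
dimensions by Shibata and Tsutsumi \cite{ST1}, and in dimension three under the
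null condition by Keel, Smith and Sogge \cite{KSS} and by Metcalfe and Sogge
\cite{MS}. The last two papers replace the boosts by the scaling field, which
is not available when there is a mass. Radial solutions of quadratic evolution
equations outside a ball were studied by Hayashi \cite{Ha}. Semilinear
quadratic Schr\"odinger and Klein--Gordon equations with a large potential on
$\R^3$ have been treated with the distorted Fourier transform in
\cite{GHW,PS,LP}.

The local rates $\omega(t)$ are familiar in the linear theory; see
\cite{Mu,Va,KK}. We prove them here because we need them under Assumption (L).
The resolvent identity in Section \ref{sec:full} is due to Vodev \cite{Vo}, and
was used at low energy by Christiansen and Datchev \cite{CD}. The relation
\eqref{eq:boostid} between boosts and weights is of the kind used by Hayashi
and Naumkin \cite{HN}.

\section{The resolvent at large frequencies}\label{sec:large}

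We show that (a) implies (b) in Assumption (L). The argument is Morawetz's
multiplier method, with the magnetic field absorbed by the frequency as in
\cite[Section 2]{DA}. We write $\nabla^A=\nabla+iA$ and
$\Delta_A=\nabla^A\cdot\nabla^A$.

\begin{proposition}\label{pro:large}
Let $\cK$ be empty or star-shaped with respect to the origin. There is
$E_0\ge1$ such that, if $E\ge E_0$, $0<|\delta|\le1$ and
$v=(L-E-i\delta)^{-1}f$, then
\[
  Y^2:=\int_\Omega\bra x^{-3}\big(|\nabla^Av|^2+E|v|^2\big)
  \lesssim\int_\Omega\bra x^3|f|^2 .
\]
\end{proposition}

\begin{proof}
Let $\psi=\bra x$, $\phi=\bra x^{-3}$ and
$Xv=2\nabla\psi\cdot\nabla^Av+(\Delta\psi)v$. Let $\nu$ be the outer normal of
$\Omega$. For $v\in H^2\cap H^1_0$, integration by parts gives
\begin{align*}
  -\Re\int\Delta_Av\,\overline{Xv}
  &=2\sum_{j,l}\int\partial_j\partial_l\psi\,\nabla^A_jv\,\overline{\nabla^A_lv}
  -\frac12\int\Delta^2\psi\,|v|^2
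  -\int_{\partial\Omega}\partial_\nu\psi\,|\partial_\nu v|^2+I,\\
  -\Re\int\Delta_Av\,\phi\overline v
  &=\int\phi|\nabla^Av|^2-\frac12\int\Delta\phi\,|v|^2 .
\end{align*}
The term $I$ comes from the commutators $[\nabla^A_j,\nabla^A_l]$ and satisfies
$|I|\lesssim\int_{\Omega_1}|v||\nabla^Av|$. The Hessian of $\psi$ is bounded
below by $\phi$, and $|\Delta^2\psi|+|\Delta\phi|\lesssim\phi$. Since $\cK$ is
star-shaped, $\partial_\nu\psi\le0$ on $\partial\Omega$.

Substitute $-\Delta_Av=f-Vv+(E+i\delta)v$. The number $\int v\overline{Xv}$ is
purely imaginary, with modulus at most $2\|v\|_{L^2}\|\nabla^Av\|_{L^2}$. Thus
the first identity bounds $\int\phi|\nabla^Av|^2$, and the second then bounds
$E\int\phi|v|^2$. We obtain
\[
  Y^2\lesssim E^{-1/2}Y^2+\int|f|\big(|v|+|\nabla^Av|\big)
  +|\delta|\,\|v\|_{L^2}\|\nabla^Av\|_{L^2}.
\]
Pairing the equation with $v$ gives $|\delta|\|v\|_{L^2}^2\le\int|fv|$ and
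$\|\nabla^Av\|_{L^2}^2\lesssim E\|v\|_{L^2}^2+\int|fv|$. Hence the last term is
$O(E^{1/2}\int|fv|)$, and
$Y^2\lesssim E^{-1/2}Y^2+Y\|\bra x^{3/2}f\|_{L^2}$. This proves the claim for
$E$ large.
\end{proof}

\section{The resolvent at small frequencies}\label{sec:small}

We recall a standard fact; see \cite{SZ,Va}. By analytic Fredholm theory,
$R(\lambda):L^2_{comp}\to H^2_{loc}$ continues meromorphically across
$\R\setminus0$. It has no pole on $\R\setminus0$, since an outgoing solution of
$(L-\lambda^2)v=0$, $v|_{\partial\Omega}=0$ vanishes by Rellich's theorem and
unique continuation. Only the limit $\lambda\to0$ remains to be studied.

Let $R_0(\lambda)$ be the resolvent of $-\Delta$ on $\R^n$, seen as an operator
$L^2(B_\rho)\to H^1(B_\rho)$. We write $\cO(\lambda)$ for any family of such
operators whose $j$-th derivative is $O(\lambda^{1-j})$ for $j=0,1,2$. The
expansion of the Hankel functions gives, for $0<\lambda\le\frac12$,
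\begin{equation}\label{eq:R0}
  R_0(\pm\lambda)=\Phi+\cO(\lambda)\quad(n\ge3),\qquad
  R_0(\pm\lambda)=c_\pm(\lambda)\Pi+\Phi+\cO(\lambda)\quad(n=2).
\end{equation}
Here $\Phi$ is convolution with the fundamental solution of $-\Delta$, $\Pi f$
is the constant function $\int f$, and
$c_\pm(\lambda)=-\frac1{2\pi}\log\lambda+c_0\pm\frac i4$ with $c_0\in\R$. For
$\lambda\ge\frac12$, the operators $R_0(\pm\lambda)$ and their first two
derivatives are bounded by a power of $\lambda$ depending only on $n$.

Fix a real $\chi\in C_c^\infty(B_2)$ equal to $1$ near $\overline{B_1}$, and
set
\[
  J=1-\chi,\qquad \cC=[\Delta,\chi],\qquad
  P(\lambda)=J-R(\lambda)\cC,\qquad \widetilde P(\lambda)=J+\cC R(\lambda).
\]
Since $J$ and the coefficients of $\cC$ vanish on $B_1$, these two operators
carry functions on $\Omega$ to functions on $\R^n$ and conversely. From
$[-\Delta,J]=\cC$ we get
\begin{equation}\label{eq:inter}
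  R(\lambda)J=P(\lambda)R_0(\lambda),\qquad
  JR(\lambda)=R_0(\lambda)\widetilde P(\lambda).
\end{equation}
This holds for $\Im\lambda>0$ and, on compactly supported functions, for real
$\lambda\ne0$ by continuity.

\begin{lemma}\label{lem:small}
If $0$ is not a resonance, then $\|R(\pm\lambda)\|_\rho$ is bounded on
$0<\lambda\le\frac12$ for every $\rho\ge3$.
\end{lemma}

\begin{proof}
Since $\rho$ is arbitrary, by elliptic regularity it suffices to bound the norm
on $L^2(\Omega_\rho)$. If this norm is unbounded, there are real
$\lambda_j\to0$ and $f_j\to0$ in $L^2(\Omega_\rho)$ such that
$v_j=R(\lambda_j)f_j$ has norm $1$ in $L^2(\Omega_\rho)$. The $v_j$ are bounded
in $H^2(\Omega_2)$, so we may assume that they converge in $H^1(\Omega_2)$.
Then $h_j=Jf_j+\cC v_j$ converges in $L^2(B_\rho)$ to some $h$, and
$Jv_j=R_0(\lambda_j)h_j$ by \eqref{eq:inter}.

If $n\ge3$, then \eqref{eq:R0} gives $Jv_j\to\Phi h$ in $H^1_{loc}$, and
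$\Phi h=O(|x|^{2-n})$. If $n=2$, then
\[
  Jv_j=c_\pm(|\lambda_j|)\int h_j+\Phi h+o(1)\qquad\text{in }H^1_{loc}.
\]
The left side vanishes on $B_1$, so the numbers $c_\pm(|\lambda_j|)\int h_j$
converge to a limit $c$. This forces $\int h=0$. Hence $Jv_j\to c+\Phi h$,
which is bounded at infinity.

In both cases $v_j$ converges in $H^1_{loc}(\overline\Omega)$ to a nonzero
function with the properties in Definition \ref{def:res}. This is a
contradiction.
\end{proof}

\section{The full resolvent estimate and its derivatives}\label{sec:full}

\begin{proof}[Proof of Theorem \ref{the:1}]
By the two previous sections and elliptic regularity,
$\|R(\pm\lambda)\|_\rho$ is bounded by a fixed power of $\bra\lambda$. The same
then holds for
\[
  P(\pm\lambda):H^1(B_\rho)\to H^1(\Omega_\rho),\qquad
  \widetilde P(\pm\lambda):L^2(\Omega_\rho)\to L^2(B_\rho).
\]
Insert $1=(1-J^2)+J^2$ between the two factors in the resolvent identity and
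use \eqref{eq:inter}. This gives
\[
  R(\lambda)-R(\mu)=(\lambda^2-\mu^2)R(\lambda)(1-J^2)R(\mu)
  +P(\lambda)\big(R_0(\lambda)-R_0(\mu)\big)\widetilde P(\mu).
\]
As an identity of operators $L^2(\Omega_\rho)\to H^1(\Omega_\rho)$, this
involves only resolvents cut off to $B_\rho$, so it extends to real
$\lambda,\mu\ne0$. Letting $\mu\to\lambda$, or taking $\mu=-\lambda$, we find
\begin{align}
  R'&=2\lambda R(1-J^2)R+PR_0'\widetilde P,\label{eq:Rprime}\\
  D(\lambda)&=P(\lambda)\big(R_0(\lambda)-R_0(-\lambda)\big)
  \widetilde P(-\lambda).\label{eq:Dfact}
\end{align}
Note that $P'=-R'\cC$ and $\widetilde P'=\cC R'$. Thus \eqref{eq:Rprime} and
its derivative give \eqref{eq:Dhigh}.

Let now $0<\lambda\le\frac12$. If $n\ge3$, then \eqref{eq:R0} and
\eqref{eq:Rprime} give $R'(\pm\lambda)=O(1)$ and
$R''(\pm\lambda)=O(\lambda^{-1})$. The middle factor in \eqref{eq:Dfact} is
$\cO(\lambda)$, and the remaining claims follow.

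If $n=2$, put $\ell=|\log\lambda|$ and $e_\pm=P(\pm\lambda)1$. Apply the first
identity in \eqref{eq:inter} to a fixed $f\in C_c^\infty(B_\rho)$ with
$\int f=1$. By \eqref{eq:R0} and Lemma \ref{lem:small}, $c_\pm e_\pm$ is
bounded, that is,
\[
  \|e_\pm\|_{H^1(\Omega_\rho)}\lesssim\ell^{-1}.
\]
Since $\cC^*=-\cC$ and $R(\lambda)^*=R(-\lambda)$, we have
$\int\widetilde P(\pm\lambda)f=(f,e_\mp)_{L^2}$. Therefore
\[
  P(\pm\lambda)\Pi\widetilde P(\pm\lambda)=(\cdot,e_\mp)\,e_\pm=O(\ell^{-2}).
\]
By \eqref{eq:R0} and \eqref{eq:Rprime} it follows that
$R'(\pm\lambda)=O(\lambda^{-1}\ell^{-2})$. Differentiating \eqref{eq:Rprime}
and using this bound, we get $R''(\pm\lambda)=O(\lambda^{-2}\ell^{-2})$. Hence
the $j$-th derivatives of $P$, $\widetilde P$ and $e_\pm$ are
$O(\lambda^{-j}\ell^{-2})$ for $j=1,2$. Finally, \eqref{eq:Dfact} reads
\[
  D(\lambda)=\tfrac i2(\cdot,e_+)\,e_+
  +P(\lambda)\,\cO(\lambda)\,\widetilde P(-\lambda).
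\]
Thus $D=O(\ell^{-2})$ and $D^{(j)}=O(\lambda^{-j}\ell^{-3})$ for $j=1,2$.
\end{proof}

\section{Decay and smoothing estimates}\label{sec:decay}

\subsection{The Dirichlet flow}

\begin{proof}[Proof of Theorem \ref{the:2}]
Let $H=\sqrt{L+1}$ and fix an integer $l$ with $2l\ge M_1+2$. We first show
that for every $\rho\ge3$
\begin{equation}\label{eq:led}
  \|e^{\pm itH}H^{-2l-1}\|_{L^2(\Omega_\rho)\to L^2(\Omega_\rho)}
  \lesssim\omega(t),\qquad t\ge0.
\end{equation}
An $L^2$ function which is harmonic outside $B_1$ is $O(|x|^{2-n})$, so $0$ is
not an eigenvalue of $L$. By Stone's formula, the operator in \eqref{eq:led}
equals
\[
  \frac{e^{\pm it}}{\pi i}\int_0^\infty e^{\pm its}Z(s)\,ds,\qquad
  Z(s)=(1+s)^{-2l}D\big(\sqrt{2s+s^2}\big).
\]
By Theorem \ref{the:1}, $Z(0+)=0$ and $Z^{(j)}(s)=O(s^{-j}b(\sqrt s))$ for
$s\le\frac1{10}$, $j=1,2$. For $s\ge\frac1{10}$, the operators $Z,Z',Z''$ are
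$O(s^{-2})$. Let $t\ge10$. Integrate by parts once, and once more on the region
$s\ge1/t$. The norm of the integral is then bounded by a multiple of
\[
  \frac1t\int_0^{1/t}\frac{b(\sqrt s)}s\,ds+\frac{b(t^{-1/2})}t
  +\frac1{t^2}\int_{1/t}^{1/10}\frac{b(\sqrt s)}{s^2}\,ds+\frac1{t^2}
  \lesssim\omega(t).
\]
This proves \eqref{eq:led}, the case $t\le10$ being trivial.

Iterating the identity $w=H^{-2}(G-\partial_t^2w)$ and applying Duhamel's
formula to $\partial_t^{2l}w$, we obtain
\[
  w(t)=\sum_{j<l}(-1)^jH^{-2j-2}\partial_t^{2j}G(t)
  +(-1)^l\int_0^t\sin((t-s)H)H^{-2l-1}\partial_s^{2l}G(s)\,ds.
\]
Splitting the integrals at $s=t/2$, one checks that
\begin{equation}\label{eq:conv}
  \int_0^t\omega(t-s)\omega(s)\,ds\lesssim\omega(t),\qquad
  \int_0^t\bra{t-s}^{-\sigma}\omega(s)\,ds\lesssim\bra t^{-\sigma}.
\end{equation}
Hence $\|w(t)\|_{L^2(\Omega_{\rho+1})}\lesssim\omega(t)$. The same argument
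applies to $\partial_t^jw$ for $j\le k+d-2l$. Since
$(L+1)\partial_t^jw=\partial_t^jG-\partial_t^{j+2}w$, elliptic regularity and
Sobolev embedding give $\sup_{\Omega_\rho}|w|_{k'}\lesssim\omega(t)$ with
$k'=k+d-2l-n-2$.

Finally, $(\Box+1)(Jw)=JG+\cC w$ on $\R^n$, and the right side is supported in
$\overline{B_\rho}$. The free dispersive estimate \eqref{eq:disp} below and
\eqref{eq:conv} give $\|Jw\|_{k,\infty}\lesssim\bra t^{-\sigma}$, provided $d$
is large in terms of $n$ and $l$.
\end{proof}

\subsection{The free flow}

Let $\Lambda=\sqrt{1-\Delta}$ on $\R^n$. We use the classical stationary phase
bound \cite[Section 7.2]{Ho}: if $a$ is a symbol of sufficiently negative
order, depending on $n$, then the inverse Fourier transform $E_t$ of
$e^{\pm it\bra\xi}a(\xi)$ satisfies $|E_t(x)|\lesssim\bra t^{-n/2}$.

\begin{lemma}\label{lem:free}
Let $S(t)$ be any of the operators $e^{\pm it\Lambda}$,
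$\Lambda^{-1}e^{\pm it\Lambda}$. There is an even integer $d_0=d_0(n)$ such
that
\begin{equation}\label{eq:disp}
  \|S(t)\varphi\|_{L^\infty}\lesssim\bra t^{-\sigma}\|\varphi\|_{W^{d_0,1}}.
\end{equation}
If $n=2$ and $\int\varphi=0$, then for every $\rho$
\begin{equation}\label{eq:zeromean}
  \sup_{B_\rho}|S(t)\varphi|\lesssim\bra t^{-17/16}
  \sum_{|\alpha|\le d_0}\|\bra x^{1/8}\nabla^\alpha\varphi\|_{L^1}.
\end{equation}
If $n=2$ and $I$ is an interval of length at most $\tau$, we have the dual
smoothing estimate
\begin{equation}\label{eq:kato}
  \Big\|\int_Ie^{\pm is\Lambda}G(s)\,ds\Big\|_{L^2}
  \lesssim\big(\tau\log(2+\tau)\big)^{1/2}\sup_I\|G(s)\|_{W^{d_0,1}}.
\end{equation}
\end{lemma}

\begin{proof}
Write $S(t)\varphi=E_t*\Lambda^{d_0}\varphi$, with $a=\bra\xi^{-d_0}$ or
$a=\bra\xi^{-d_0-1}$. Since $\Lambda^{d_0}$ is a differential operator, this
gives \eqref{eq:disp}.

Let $n=2$. We have
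$\pm it\xi_je^{\pm it\bra\xi}=\bra\xi\partial_{\xi_j}e^{\pm it\bra\xi}$, so an
integration by parts gives $|\nabla E_t(x)|\lesssim\bra x\bra t^{-2}$. Hence,
for $|x|\le\rho$,
\[
  |E_t(x-y)-E_t(x)|\lesssim\bra t^{-1}\min\big(1,\bra y^2\bra t^{-1}\big)
  \le\bra t^{-17/16}\bra y^{1/8}.
\]
As $\int\Lambda^{d_0}\varphi=0$, we obtain \eqref{eq:zeromean}. To prove
\eqref{eq:kato}, expand the square of the norm, apply \eqref{eq:disp}, and use
$\iint_{I\times I}\bra{s-s'}^{-1}ds\,ds'\lesssim\tau\log(2+\tau)$.
\end{proof}

The boosts $\Gamma_j=x_j\partial_t+t\partial_j$ commute with $\Box+1$. We write
$\Gamma=(\Gamma_1,\dots,\Gamma_n)$ and fix from now on
\[
  \kappa=1/100.
\]

\begin{proposition}\label{pro:forced}
Let $d\ge2d_0+n$, $k\ge0$ and $T\ge1$. Let $\cN$ be smooth on
$(-\infty,T]\times\R^n$, vanish for $t\le0$, and satisfy on $[0,T]$
\begin{equation}\label{eq:Na}
  \|\bra x^j\cN\|_{k+d,2}\le\bra t^{j-2\sigma+3\kappa}\quad(j=0,1,2),\qquad
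  \|\cN\|_{k+d,1}\le\bra t^{-\sigma+3\kappa}.
\end{equation}
If $n=2$, assume also that $\cN=\cN_1+\cN_2$ with
\begin{equation}\label{eq:Nb}
  \|\Gamma\cN_1\|_{k+d,2}\le\bra t^{-3/2+4\kappa},\qquad
  \|\Gamma\cN_2\|_{k+d,1}\le\bra t^{-1+3\kappa}.
\end{equation}
Then there is $G_0\in C_c^\infty((0,1)\times B_1)$ such that the solution of
$(\Box+1)w=\cN-G_0$ vanishing for $t\le0$ satisfies, for every $\rho$,
\[
  \|w(t)\|_{k,\infty}\lesssim\bra t^{-\sigma},\qquad
  \sup_{B_\rho}|w|_k(t,\cdot)\lesssim\omega(t),\qquad 0\le t\le T.
\]
The constants do not depend on $T$ or $\cN$.
\end{proposition}

\begin{proof}
The function $G_0$ will lie in a fixed bounded subset of $C_c^\infty$. By
Sobolev embedding, $\|\cN\|_{k,\infty}\lesssim\omega(t)$. In view of the
equation, it is therefore enough to estimate the spatial derivatives of $w$ and
$\partial_tw$ of order at most $k$.

If $n\ge3$, take $G_0=0$. In Duhamel's formula use \eqref{eq:disp} for
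$s\le t/2$ and Sobolev embedding for $s\ge t/2$. This gives the bound
\[
  \bra t^{-3/2}\int_0^{t/2}\bra s^{-3/2+3\kappa}ds
  +\int_{t/2}^t\bra s^{-3+3\kappa}ds\lesssim\bra t^{-3/2}.
\]

Let $n=2$ and define
\[
  a_\pm(t)=\int_0^te^{\mp is\Lambda}\cN(s)\,ds,\qquad
  [\varphi]_r=\sum_{|\alpha|\le k+d_0}\|\bra x^r\nabla^\alpha\varphi\|_{L^2}.
\]
Let $0\le t_1\le t_2\le\min(T,2t_1+1)$, and put $\tau=\bra{t_1}$ and
$\varphi=a_\pm(t_2)-a_\pm(t_1)$. Differentiating in the Fourier variable, we
find
\[
  [e^{\mp is\Lambda}\cN]_2\lesssim\sum_{j\le2}\bra s^{2-j}[\cN]_j
  \lesssim\bra s^{3\kappa}.
\]
Hence $[\varphi]_2\lesssim\tau^{1+3\kappa}$, and clearly
$[\varphi]_0\lesssim\tau^{-1+3\kappa}$. For the first moment we use
\begin{equation}\label{eq:boostid}
  \Lambda x_je^{\mp is\Lambda}\cN
  =\pm i\Big(\partial_s\big(e^{\mp is\Lambda}x_j\cN\big)
  -e^{\mp is\Lambda}\Gamma_j\cN\Big),
\end{equation}
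which holds because both sides equal
$e^{\mp is\Lambda}(\Lambda x_j\mp is\partial_j)\cN$. Integrate
\eqref{eq:boostid} over $[t_1,t_2]$ and take the $H^{k+d_0}$ norm. The boundary
terms are $O(\tau^{-1+3\kappa})$. The integral containing $\Gamma\cN_1$ is
$O(\tau^{-1/2+4\kappa})$ by Minkowski's inequality. The one containing
$\Gamma\cN_2$ obeys the same bound by \eqref{eq:kato}. Thus
$[\varphi]_1\lesssim\tau^{-1/2+4\kappa}$, and
\[
  [\varphi]_{6/5}\lesssim[\varphi]_1^{4/5}[\varphi]_2^{1/5}
  \lesssim\tau^{-1/5+4\kappa}\le\tau^{-1/8}.
\]
Sum over dyadic intervals and apply the Cauchy--Schwarz inequality, noting that
$\frac65-\frac18>1$. We get
\begin{equation}\label{eq:profile}
  \sum_{|\alpha|\le k+d_0}
  \|\bra x^{1/8}\nabla^\alpha(a_\pm(T)-a_\pm(t))\|_{L^1}\lesssim\bra t^{-1/8},
  \qquad 0\le t\le T.
\end{equation}
Since $a_\pm(0)=0$, the functions $a_\pm(T)$ are bounded in the same norm. In
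particular the numbers $\gamma_\pm=\int a_\pm(T)\,dx$ are bounded.

Fix $G_\pm\in C_c^\infty((0,1)\times B_1)$ with
$\iint e^{\mp is}G_\pm\,ds\,dx=1$ and $\iint e^{\pm is}G_\pm\,ds\,dx=0$, and
set $G_0=\gamma_+G_++\gamma_-G_-$. Define $\widetilde a_\pm$ in the same way as
$a_\pm$, with $\cN-G_0$ in place of $\cN$. These functions still satisfy
\eqref{eq:profile}, and now $\int\widetilde a_\pm(T)\,dx=0$. We have
\[
  (\partial_t\pm i\Lambda)w=e^{\pm it\Lambda}\widetilde a_\pm(T)
  +e^{\pm it\Lambda}\big(\widetilde a_\pm(t)-\widetilde a_\pm(T)\big).
\]
By Lemma \ref{lem:free}, the first term is $O(\bra t^{-1})$ on $\R^2$ and
$O(\bra t^{-17/16})$ on $B_\rho$. The second is $O(\bra t^{-9/8})$ on $\R^2$.
The same bounds hold after applying $\nabla^\alpha$ or
$\Lambda^{-1}\nabla^\alpha$ with $|\alpha|\le k$. Since
$\bra t^{-17/16}\lesssim\omega(t)$, the proof is complete.
\end{proof}

\section{Global existence}\label{sec:global}

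\subsection{The normal form}

We call a bilinear operator $\cB$ \emph{admissible} if $\cB(a,b)$ is a finite
sum of terms
\[
  \iint K(y,y')\,\partial^\alpha a(t,x-y)\,\partial^\beta b(t,x-y')\,dy\,dy',
  \qquad (1+|y|+|y'|)^2K\in L^1(\R^{2n}).
\]
For complex functions, $a$ and $b$ may be replaced in each term by their real
or imaginary parts. Let $d$ be larger than all the orders $|\alpha|,|\beta|$
which occur. By the inequalities of Minkowski and H\"older,
\begin{equation}\label{eq:B1}
  \|\bra x^j\cB(a,b)\|_{k,p}\lesssim\|a\|_{k+d,\infty}\|\bra x^jb\|_{k+d,p},
  \qquad j=0,1,2,\quad 1\le p\le\infty.
\end{equation}
Moreover $\Gamma_j[a(t,x-y)]=(\Gamma_ja+y_j\partial_ta)(t,x-y)$, and
$[\Gamma_j,\partial^\alpha]$ has constant coefficients and order at most
$|\alpha|$. Therefore
\begin{equation}\label{eq:B2}
  \|\Gamma\cB(a,b)\|_{k,2}\lesssim
  \big(\|\Gamma a\|_{k+d,2}+\|a\|_{k+d,2}\big)\|b\|_{k+d,\infty}
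  +\|a\|_{k+d,\infty}\|\Gamma b\|_{k+d,2}.
\end{equation}
The next lemma is Shatah's transformation \cite{Sh}, in the form we need.

\begin{lemma}[Normal form]\label{lem:nf}
Let $Q(v)$ be a quadratic form, with constant coefficients, in the derivatives
of order at most $2$ of $\Re v$ and $\Im v$. There are admissible operators
$\cB_0,\cB_1$ such that
\[
  (\Box+1)\cB_0(v,v)=Q(v)+\cB_1\big(v,(\Box+1)v\big)
\]
for every smooth $v$ on $\R^{1+n}$ with compact support in $x$. The orders of
the derivatives in $\cB_0,\cB_1$ are bounded in terms of $n$.
\end{lemma}

\begin{proof}
Since derivatives commute with $\Box+1$, it suffices to treat a product $ab$ of
two functions. Let $T_\mu(a,b)$ be the bilinear Fourier multiplier in $x$ with
symbol $\mu(\xi,\zeta)$, normalized so that $T_1(a,b)=ab$. Put
$p=\bra\xi^2\bra\zeta^2$ and $q=2\xi\cdot\zeta-1$. Then
\begin{align*}
  (\Box+1)T_\mu(a,b)&\equiv T_{q\mu}(a,b)+2T_\mu(\partial_ta,\partial_tb),\\
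  (\Box+1)T_\mu(\partial_ta,\partial_tb)&\equiv
  T_{q\mu}(\partial_ta,\partial_tb)+2T_{p\mu}(a,b).
\end{align*}
Here $\equiv$ denotes equality up to terms in which $T_\mu$ acts on derivatives
of order at most $2$ of the pair $((\Box+1)a,b)$ or of the pair
$(a,(\Box+1)b)$. We have
\[
  4p-q^2\ge4(1+|\xi||\zeta|)^2-(1+2|\xi||\zeta|)^2\ge3.
\]
Thus we may set $\mu_0=-q/(4p-q^2)$ and $\mu_1=2/(4p-q^2)$, and we obtain
\[
  (\Box+1)\big(T_{\mu_0}(a,b)+T_{\mu_1}(\partial_ta,\partial_tb)\big)\equiv ab .
\]
Each derivative of $\mu_0,\mu_1$ grows at most polynomially. Hence, for an
integer $r=r(n)$, the symbols $\mu_i\bra\xi^{-2r}\bra\zeta^{-2r}$ belong to
$W^{2n+3,1}(\R^{2n})$, and their kernels are $O((1+|y|+|y'|)^{-2n-3})$. Letting
these kernels act on $(1-\Delta)^ra$ and $(1-\Delta)^rb$, we see that
$T_{\mu_0}$ and $T_{\mu_1}$ are admissible.
\end{proof}

\subsection{The energy estimate}

We now begin the proof of Theorem \ref{the:3}. Fix $d\ge2$ so large that
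Theorem \ref{the:2} and Proposition \ref{pro:forced} hold, and that
\eqref{eq:B1} and \eqref{eq:B2} hold for $\cB_0$ and $\cB_1$. Then fix $m$ with
\begin{equation}\label{eq:m}
  m\ge n+2+24d/\kappa.
\end{equation}
Solving the equation for $\partial_t^2u$, we may assume that $F$ does not
depend on $\partial_t^2u$. This preserves Assumption (F) for small $U$.

We use the standard local theory; see \cite{ST2} and \cite[Section 9]{KSS}. For
small $\varepsilon$ there is a unique smooth solution on a maximal interval
$[0,T_*)$ with $T_*>2$. It satisfies $\|u(t)\|_{2m,2}\lesssim\varepsilon$ for
$t\le2$, and it vanishes for $|x|\ge\rho_0+t$. It can be continued as long as
$\|u\|_{2,\infty}$ stays small and $\|u\|_{2m,2}$ stays bounded.

Let $\eta=C_0\varepsilon$, where $C_0\ge1$ will be chosen later and $\eta$ is
small. Assume that for some $T\in[2,T_*)$
\begin{equation}\label{eq:boot}
  \|u(t)\|_{m+2,\infty}\le\eta\bra t^{-\sigma},\qquad 0\le t\le T.
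\end{equation}
All the estimates below refer to $0\le t\le T$, with constants independent of
$T$, $C_0$ and $\varepsilon$.

Let $\sum h^{\alpha\beta}\partial_\alpha\partial_\beta$ be the second order
part of the linearization of $F$ at $u$. The coefficients are real and
symmetric, $h^{00}=0$, and $|h|+|\partial h|\lesssim|u|_3$. For $j<2m$, the
function $u^{(j)}=\partial_t^ju$ vanishes on $\partial\Omega$, and the chain
rule gives
\[
  \Big|\Big(\cL-\sum h^{\alpha\beta}\partial_\alpha\partial_\beta\Big)
  u^{(j)}\Big|\lesssim|u|_{m+2}\,|u|_{2m}.
\]
Define
\[
  \mathcal E=\sum_{j<2m}\int_\Omega\Big(|\partial_tu^{(j)}|^2
  +|\nabla^Au^{(j)}|^2+(V+1)|u^{(j)}|^2
  +\sum_{\alpha,\beta\ge1}h^{\alpha\beta}\partial_\alpha u^{(j)}\,
  \overline{\partial_\beta u^{(j)}}\Big).
\]
Since $L\ge0$ and $h$ is small,
$\mathcal E\simeq\sum_{j<2m}\|u^{(j)}\|_{1,2}^2$. Multiply the equation for
$u^{(j)}$ by $\overline{\partial_tu^{(j)}}$, which vanishes on the boundary,
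and integrate. This gives
$\mathcal E'\lesssim\eta\bra t^{-\sigma}\|u\|_{2m,2}^2$.

Next we apply elliptic regularity to $(L+1)u^{(j)}=\partial_t^jF-u^{(j+2)}$.
By induction on the number of spatial derivatives,
\[
  \|u\|_{2m,2}\lesssim\mathcal E^{1/2}+\|F\|_{2m-2,2}
  \lesssim\mathcal E^{1/2}+\eta\|u\|_{2m,2}.
\]
The last term can be absorbed. As $\sigma\ge1$, Gronwall's lemma yields
\begin{equation}\label{eq:energy}
  \|u(t)\|_{2m,2}\lesssim\varepsilon\bra t^{C\eta}\le\varepsilon\bra t^\kappa .
\end{equation}
In particular $\|u\|_{2m-n,\infty}\lesssim\varepsilon\bra t^\kappa$. On each
set $I\times\Omega$ with $|I|=1$, we interpolate in the $C^k$ scale between
this bound and \eqref{eq:boot}. For $k\le m+12d$ the interpolation parameter is
at most $12d/(m-n-2)\le\kappa/2$, by \eqref{eq:m}. Hence
\begin{equation}\label{eq:basic}
  \|u(t)\|_{k,2}\lesssim\eta\bra t^\kappa,\qquad
  \|u(t)\|_{k,\infty}\lesssim\eta\bra t^{-\sigma+\kappa},\qquad k\le m+12d.
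\end{equation}

\subsection{Reduction to the whole space}

Let $\theta(t)$ be smooth, with $\theta=0$ for $t\le\frac12$ and $\theta=1$ for
$t\ge1$. Set
\[
  \widetilde u=\theta u,\qquad v=J\widetilde u,\qquad \rho=\rho_0+2,
\]
and regard $v$ as a function on $(-\infty,T]\times\R^n$. Both $\widetilde u$
and $v$ satisfy \eqref{eq:basic}. Let $F_\infty(v)$ be the value at
$(v,\partial v,\partial^2v)$ of the function to which $F$ reduces for
$|x|\ge1$. Then
\begin{equation}\label{eq:ut}
  \cL\widetilde u=F_\infty(v)+G_1,\qquad
  G_1=\theta F(x,u,\partial u,\partial^2u)-F_\infty(v)+[\partial_t^2,\theta]u,
\end{equation}
and
\begin{equation}\label{eq:v}
  (\Box+1)v=F_\infty(v)+g,\qquad g=JG_1-\chi F_\infty(v)+\cC\widetilde u.
\end{equation}
The functions $G_1$ and $g$ vanish for $|x|\ge\rho$. For $t\ge1$ this is
because $v=u$ outside $B_2$, and for $t\le1$ it follows from the support of
$u$. The only linear term in $G_1$ is supported in $t\le1$, where it is
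$O(\varepsilon)$ by \eqref{eq:energy}. Since
$\bra t^{-2\sigma+2\kappa}\lesssim\omega(t)$, we obtain for $k\le m+11d$
\begin{equation}\label{eq:Gg}
  \|G_1\|_{k,\infty}+\|F_\infty(v)\|_{k,\infty}
  \lesssim(\varepsilon+\eta^2)\,\omega(t),\qquad
  \|g\|_{k,\infty}\lesssim\eta\bra t^{-\sigma+\kappa}.
\end{equation}

Write $F_\infty=Q+F_3$, where $Q$ is quadratic and $F_3$ vanishes to third
order. Let $W=\cB_0(v,v)$ be given by Lemma \ref{lem:nf}. By \eqref{eq:v},
\begin{equation}\label{eq:W}
  (\Box+1)W=F_\infty(v)-\cN,\qquad (\Box+1)(v-W)=\cN+g,
\end{equation}
where $\cN=\cN_1+\cN_2$ and
\[
  \cN_1=F_3(v)-\cB_1(v,F_\infty(v)),\qquad \cN_2=-\cB_1(v,g).
\]
We have $|F_\infty(v)|_k\lesssim|v|_{k+2}^2$ and
$|F_3(v)|_k\lesssim|v|_{k+2}^3$, and $\bra x\lesssim\bra t$ on the support of
$v$. Thus \eqref{eq:B1}, \eqref{eq:basic} and \eqref{eq:Gg} give, for
$k\le m+10d$ and $j=0,1,2$,
\begin{align}
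  \|\bra x^jW\|_{k,2}&\lesssim\eta^2\bra t^{j-\sigma+2\kappa},&
  \|W\|_{k,\infty}&\lesssim\eta^2\omega(t),\label{eq:Wb}\\
  \|\bra x^j\cN_1\|_{k,2}&\lesssim\eta^3\bra t^{j-2\sigma+3\kappa},&
  \|\cN_1\|_{k,1}&\lesssim\eta^3\bra t^{-\sigma+3\kappa},\label{eq:N1}\\
  \|\bra x^j\cN_2\|_{k,2}&\lesssim\eta^2\bra t^{-2\sigma+2\kappa},&
  \|\bra x^j\cN_2\|_{k,1}&\lesssim\eta^2\bra t^{-2\sigma+2\kappa}.\label{eq:N2}
\end{align}
These imply \eqref{eq:Na}, up to a factor $C\eta^2$.

\subsection{The boost estimate in dimension two}

Let $n=2$. We must check \eqref{eq:Nb}. Start from the trivial inequality
$|\Gamma a|_k\lesssim(\bra t+|x|)|a|_{k+1}$. Together with \eqref{eq:Gg} and
\eqref{eq:Wb}--\eqref{eq:N2}, it gives for $k\le m+9d$
\[
  \|\Gamma W\|_{k,2}\lesssim\eta^2\bra t^{2\kappa},\qquad
  \|\Gamma\cN\|_{k,2}\lesssim\eta^2\bra t^{-1+3\kappa},\qquad
  \|\Gamma g\|_{k,1}\lesssim\eta\bra t^\kappa,
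\]
and also
\begin{equation}\label{eq:GN2}
  \|\Gamma\cN_2\|_{k,1}\lesssim\eta^2\bra t^{-1+2\kappa}.
\end{equation}
Apply $\partial^\alpha\Gamma$ to the second equation in \eqref{eq:W}. All the
functions vanish for $t\le0$, so
\[
  \partial^\alpha\Gamma(v-W)(t)=\int_0^t\frac{\sin((t-s)\Lambda)}\Lambda\,
  \partial^\alpha(\Gamma\cN+\Gamma g)(s)\,ds.
\]
In $L^2$, the contribution of $\Gamma\cN$ is $O(\eta^2\bra t^{3\kappa})$. By
the smoothing estimate \eqref{eq:kato}, the contribution of $\Gamma g$ is
$O(\eta\bra t^{1/2+2\kappa})$. Therefore
\begin{equation}\label{eq:Gv}
  \|\Gamma v\|_{k,2}\lesssim\eta\bra t^{1/2+2\kappa},\qquad k\le m+8d.
\end{equation}
By the chain rule,
\[
  |\Gamma F_\infty(v)|_k\lesssim|v|_{k+2}\big(|\Gamma v|_{k+2}+|v|_{k+2}\big),
  \qquad
  |\Gamma F_3(v)|_k\lesssim|v|_{k+2}^2\big(|\Gamma v|_{k+2}+|v|_{k+2}\big).
\]
Using \eqref{eq:B2}, \eqref{eq:basic} and \eqref{eq:Gv}, we conclude that for
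$k\le m+6d$
\begin{equation}\label{eq:GN1}
  \|\Gamma\cN_1\|_{k,2}\lesssim\|v\|_{k+2d,\infty}^2
  \big(\|\Gamma v\|_{k+2d,2}+\|v\|_{k+2d,2}\big)
  \lesssim\eta^3\bra t^{-3/2+4\kappa}.
\end{equation}
Estimates \eqref{eq:GN2} and \eqref{eq:GN1} give \eqref{eq:Nb}, up to a factor
$C\eta^2$.

\subsection{Conclusion}

For every $n\ge2$ we can now apply Proposition \ref{pro:forced}, with $k=m+5d$,
to $\cN/(C\eta^2)$. Multiplying back by $C\eta^2$, we obtain $G_0$ and a
solution $w$ of $(\Box+1)w=\cN-G_0$. Set $z=W+w$. By \eqref{eq:W} and
\eqref{eq:Wb},
\begin{equation}\label{eq:z}
  (\Box+1)z=F_\infty(v)-G_0,\qquad
  \|z\|_{m+5d,\infty}\lesssim\eta^2\bra t^{-\sigma},\qquad
  \sup_{B_\rho}|z|_{m+5d}\lesssim\eta^2\omega(t).
\end{equation}
The function $\widetilde u-Jz$ has finite energy and vanishes on
$\partial\Omega$ and for $t\le0$. Since $JG_0=0$, equations \eqref{eq:ut} and
\eqref{eq:z} give
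\[
  \cL(\widetilde u-Jz)=G_1+\chi F_\infty(v)-\cC z.
\]
The right side vanishes for $|x|\ge\rho$. By \eqref{eq:Gg} and \eqref{eq:z},
its $\|\cdot\|_{m+4d,2}$ norm is $O((\varepsilon+\eta^2)\omega(t))$. Apply
Theorem \ref{the:2}, add back $Jz$, and use \eqref{eq:energy} for $t\le1$. We
obtain
\begin{equation}\label{eq:final}
  \|u(t)\|_{m+2,\infty}\le C_1(\varepsilon+\eta^2)\bra t^{-\sigma},\qquad
  \sup_{\Omega_\rho}|u|_{m+2}(t,\cdot)\le C_1(\varepsilon+\eta^2)\,\omega(t),
\end{equation}
with $C_1$ independent of $T$, $C_0$ and $\varepsilon$.

Choose $C_0\ge4C_1$ so large that \eqref{eq:boot} holds for $T=2$. Then choose
$\varepsilon_0$ so small that $\eta$ is small as required above and
$\eta^2\le\varepsilon$. Now \eqref{eq:final} gives \eqref{eq:boot} with
$\eta/2$ in place of $\eta$. By continuity, \eqref{eq:boot} holds for all
$T<T_*$, and then \eqref{eq:energy} shows that $T_*=\infty$. Estimates
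\eqref{eq:z} and \eqref{eq:final} remain true for every larger $\rho$, with
constants depending on $\rho$. This proves \eqref{eq:decay}.

It remains to prove scattering. By \eqref{eq:v}, \eqref{eq:Gg} and
\eqref{eq:final} we have $\|g(t)\|_{L^2}\lesssim\varepsilon\omega(t)$. Together
with \eqref{eq:N1} and \eqref{eq:N2}, this shows that $\cN+g\in L^1_tL^2_x$.
By \eqref{eq:W}, there is a finite energy free solution $u_+$ such that
$\|v-W-u_+\|_{1,2}\to0$. Finally $\|W\|_{1,2}\to0$ by \eqref{eq:Wb}, and
$\|u-v\|_{1,2}\to0$ by \eqref{eq:final}. This completes the proof of Theorem
\ref{the:3}.\qed

\end{document}
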